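# Universal thresholds for everlasting initial memory in interacting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free Brownian particle that starts more than twice as hot as its bath keeps a permanent trace of its initial temperature in the large deviations of the dissipated power. For the upper tail of the injected power the factor is four. We prove that these thresholds, and the entire large deviation functions, are the same for every classical many-body system whose partition function is finite at all temperatures, even if the bath acts on one particle only. No ergodicity or relaxation estimate is needed, and the system may grow with the observation time. With position-dependent friction, the tail slopes and their thresholds are unchanged. With several baths, we bound the slopes on both sides and show that every such network remembers an initial temperature four times that of its hottest bath. The mechanism is the contraction of phase-space volume by friction.

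---

A hot spoon dropped into cold water cools within seconds, while the same spoon with only its tip in the water stays warm much longer. How fast a body forgets its initial temperature $T_s$ in a bath at temperature $T_b$ depends on what it is made of and on where the bath touches it. Rare fluctuations, however, need not forget at all. Lee, Kwon and Park [1] computed, for one free Brownian particle, the large deviation functions (LDFs) of the energy $Q_d$ dissipated by friction and the energy $Q_i$ injected by noise. With $\beta=T_b/T_s$, the upper tails depend on $\beta$ at infinite time exactly when $\beta<1/2$ for $Q_d$ and $\beta<1/4$ for $Q_i$. They expected similar behavior in general equilibration and nonequilibrium (NEQ) processes.

What becomes of these thresholds when there are interactions? The memory is carried by initial states whose energy is of the order of the observation time $t$, and nonlinear dynamics is hard to control at such energies. A chain damped at its boundary can store the energy in a breather, which decays extremely slowly [2,3]. The system need not even be ergodic. One might therefore expect the thresholds to move or to disappear.

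The closest earlier work concerns one particle or linear dynamics. Farago [4] obtained the LDFs of a particle started in equilibrium or with bounded energy. He argued, with path integrals and simulations, that they are insensitive to a potential acting on that particle. Carollo *et al.* [5] solved the injected power in a harmonic trap with Gaussian initial data and left anharmonic potentials open. Initial-state effects are also understood for Gauss–Markov chains [6] and harmonic networks [7]. General large deviation theorems for nonlinear Langevin dynamics [8] require a strong Lyapunov function, which is what breathers obstruct. We know of no result on the thresholds in a nonlinear many-body system.

In this Letter we obtain the exact joint LDF of $Q_d$ and $Q_i$ for arbitrary interactions, and then extend the analysis of the tails to NEQ processes. Changing the friction at fixed noise is Farago's device [4]. Reversing its sign was used by Rosinberg, Tarjus and Munakata [9], who linked the instability of the reversed dynamics to exponential tails of the heat. The new step is a volume estimate, which shows that enough highly excited states always release their energy quickly.

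Let $z=(q,p)$ and $H=|p|^2/2+U(q)$, with the masses absorbed into the coordinates. The position $q$ ranges over an open subset of $\mathbb R^n$, and some coordinates may be periodic. The potential $U\ge0$ is $C^2$ with compact sublevel sets, so singular repulsion is allowed. Consider

$$
dq=p\,d\tau,\qquad dp=-\nabla U\,d\tau-\eta\,\Gamma p\,d\tau+\sqrt2\,\Sigma\,dW, \tag{1}
$$

where $W$ is a Wiener process. The physical dynamics has $\eta=1$, and other real values of $\eta$ are auxiliary. The matrices $\Gamma(q)$ and $\Sigma(q)$ are $C^2$, and $\Gamma$ is symmetric and positive semidefinite, possibly of rank one. With $D=\Sigma\Sigma^{\mathsf T}$, we assume

$$
0<g_-\le\operatorname{tr}\Gamma\le g_+,\qquad T_-\Gamma\le D\le T_+\Gamma,\qquad T_->0. \tag{2}
$$

This covers any collection of baths with temperatures in $[T_-,T_+]$.

Let $Z(b)=\int e^{-bH}dz$, with the volume element scaled so that $Z(1)=1$, and let $\pi_b=e^{-bH}dz/Z(b)$. Our only further assumption is

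$$
\ln Z(b)=o(t)\qquad\text{for every fixed } b>0. \tag{3}
$$

For a fixed system, this just says that $Z$ is finite at all temperatures. We also allow the system to depend on $t$, with $g_\pm$ and $T_\pm$ fixed. Since $\mathrm{Vol}\{H\le E\}\le e^{aE}Z(a)$ for every $a>0$, and $\pi_b(H>E)\le e^{-bE/2}Z(b/2)/Z(b)$, we have

$$
\mathrm{Vol}\{H\le Ct\}\le e^{o(t)},\qquad \pi_b(H>\epsilon t)\le e^{-b\epsilon t/2+o(t)} \tag{4}
$$

for all fixed $C,\epsilon>0$.

We write $P^\eta_z$ and $E^\eta_z$ for the law and expectation of (1) started at $z$. The symbols $P$ and $E$ refer to the physical process started from $\pi_\beta$. Put $H_\tau=H(z_\tau)$ and

$$
\Delta=H_t-H_0,\qquad Q_d=\int_0^t p\cdot\Gamma p\,d\tau,\qquad Q_i=Q_d+\Delta .
$$

For $\eta=1$, $Q_i$ is the work done by the random force. For any $\eta$, Itô's formula gives

$$
\Delta=\int_0^t\operatorname{tr}D\,d\tau-\eta Q_d+M,\qquad M=\sqrt2\int_0^t p\cdot\Sigma\,dW, \tag{5}
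$$

where the quadratic variation obeys $[M]\le2T_+Q_d$. The drift of $H$ is at most $T_+g_++2|\eta|g_+H$, so no solution explodes.

We begin with *equilibration*, by which we mean $D=T_b\Gamma$ with constant total friction $\operatorname{tr}\Gamma=g$. We choose units with $T_b=g=1$, and write $\delta_\pm=\max(\pm\delta,0)$. Our main result is the following.

*In equilibration, under assumption (3), the pair $(x,\delta)=(Q_d/t,\Delta/t)$ satisfies the large deviation principle with speed $t$ and LDF*

$$
I(x,\delta)=\beta\delta_-+\delta_++\frac{(x-1-|\delta|)^2}{4x}\quad(x>0), \tag{6}
$$

*and $I=\infty$ for $x\le0$.* That is, $\limsup t^{-1}\ln P\le-\inf I$ on closed sets and $\liminf t^{-1}\ln P\ge-\inf I$ on open sets. Neither $U$ nor the placement of the bath appears in (6).

The proof uses three standard tools, which we state under the general conditions (2). The first is a martingale bound. Suppose that a continuous local martingale $N$ starts at zero and has $[N]\le2CQ_d$. Then $\exp(\pm\epsilon N/C-\epsilon^2Q_d/C)$ has mean at most one, so

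$$
\mathrm{Prob}\big(|N|>\epsilon(Q_d+t)\big)\le2e^{-\epsilon^2t/C}. \tag{7}
$$

This also holds with $N$ and $Q_d$ evaluated at an earlier time.

The second is time reversal. The map $R:(q_\tau,p_\tau)\mapsto(q_{t-\tau},-p_{t-\tau})$ preserves $Q_d$ and $G=\int_0^t\operatorname{tr}\Gamma\,d\tau$, and it exchanges $H_0$ and $H_t$. For every path functional $\Phi\ge0$,

$$
\int dz\,E_z^{\eta}[\Phi]=\int dz\,E_z^{-\eta}\big[e^{\eta G}\,\Phi\circ R\big]. \tag{8}
$$

To see this, fix the noise path. Since $q_\tau$ is differentiable, the volume-preserving substitution $\tilde p=p-\sqrt2\,\Sigma(q)W$ turns (1) into an ordinary differential equation. The terms containing $W$ cancel in its divergence, which equals $-\eta\operatorname{tr}\Gamma$. Hence the one-to-one map $z_0\mapsto z_t$ has Jacobian $e^{-\eta G}$. The reversed path solves (1) with parameter $-\eta$ and noise $W_t-W_{t-\tau}$, which is again a Wiener process. Changing variables from $z_0$ to $(q_t,-p_t)$ and averaging over the noise gives (8).

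The third is Girsanov's formula, familiar for Langevin networks [10]. By (2), $\Gamma p=\Sigma v$, where $v=\Sigma^+\Gamma p$ and $\Sigma^+$ is the pseudoinverse, and $|v|^2\le p\cdot\Gamma p/T_-$. Therefore

$$
\frac{dP_z^{\eta'}}{dP_z^{\eta}}=\exp\Big[-\frac{\eta'-\eta}{2}N-\frac{(\eta'-\eta)^2}{8}[N]\Big],\qquad N=\sqrt2\int_0^t v\cdot dW, \tag{9}
$$

with $[N]\le2Q_d/T_-$. The formula is justified by stopping at a high energy level and removing the cutoff, since neither process explodes.

In equilibration we have $N=M$ and $[N]=2Q_d$. Then (5) and (9) give

$$
\frac{dP_z^\eta}{dP_z^0}=\exp\Big[\frac\eta2(t-\Delta)-\frac{\eta^2}{4}Q_d\Big]. \tag{10}
$$

We take $\mu=\int dz\,P_z^0$ as the reference measure on paths. By (8) it is invariant under $R$. The physical weight is

$$
\frac{dP}{d\mu}=\frac1{Z(\beta)}\exp\Big[-\beta H_0+\frac{t-\Delta}{2}-\frac{Q_d}{4}\Big]. \tag{11}
$$

For $\eta>0$, the dynamics $P^\eta$ started from $\pi_\eta$ has a density with respect to $\mu$ that is symmetric in $H_0$ and $H_t$. Its law is thus $R$-invariant, and so $\pi_\eta$ is stationary for it.

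We first prove the upper bound. Let $m=\min(H_0,H_t)/t$ and

$$
F_\eta(x,\delta)=\beta\delta_-+\delta_++\frac{1-\eta^2}{4}\,x-\frac{1-\eta}{2}\,(1+|\delta|).
$$

Then $\sup_\eta F_\eta=I$, and for $x>0$ the supremum is attained at $\eta=(1+|\delta|)/x$. For all real $\eta$ and all $a>0$,

$$
E\exp\Big\{t\big[F_\eta(x,\delta)+\beta m-a(m+|\delta|)\big]\Big\}\le\frac{2Z(a)}{Z(\beta)}. \tag{12}
$$

Indeed, $H_0=t(m+\delta_-)$, so by (11) the left side equals

$$
\frac1{Z(\beta)}\int d\mu\,\exp\Big[-a\max(H_0,H_t)+\frac\eta2(t+|\Delta|)-\frac{\eta^2}{4}Q_d\Big].
$$

The integrand is $R$-invariant, so the integral is at most twice its part over $\Delta\le0$. On that part the integrand is $e^{-aH_0}dP_z^\eta/dP_z^0$, whose total integral is $Z(a)$. This proves (12), and its right side is $e^{o(t)}$ by (3).

For $a=\min(\beta,1)/4$ and $\eta=1-2a$, the square bracket in (12) is at least $a(3x/4+2|\delta|+3m-1)$. Thus $(x,\delta,m)$ is exponentially tight. Near any given point, a suitable $\eta$ and a small $a$ bring the bracket arbitrarily close to $I+\beta m$, or make it arbitrarily large if $I=\infty$. Chebyshev's inequality and a finite cover of each compact set now give

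$$
\limsup_{t\to\infty}\frac1t\ln P\big((x,\delta,m)\in\mathcal C\big)\le-\inf_{\mathcal C}\big[I(x,\delta)+\beta m\big] \tag{13}
$$

for every closed set $\mathcal C$ with $m\ge0$. This contains the required upper bound.

The lower bound needs trajectories that gain or lose an energy of order $t$. They are supplied by the following heating property, which holds under (2) and (3) alone.

*Fix $\eta,b>0$ and $0<\epsilon<w$. Start from $\pi_b$ and run the anti-damped dynamics $P^{-\eta}$. There is a constant $c>0$ such that, for all large $t$, some deterministic time $s\le\epsilon t$ satisfies*

$$
\mathrm{Prob}\big(|H_s-wt|\le\epsilon t\big)\ge c/t. \tag{14}
$$

To prove it, put $s_0=\epsilon t/2$. The initial density is at most $1/Z(b)$, so by (8) the density at time $s_0$ is at most $e^{-\eta g_-s_0}/Z(b)$. With (4),

$$
\mathrm{Prob}(H_{s_0}\le wt)\le e^{-\eta g_-\epsilon t/2+o(t)}\to0 .
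$$

Also $\pi_b(H\ge wt)\to0$. By continuity of the paths, the first time $S$ at which $H=wt$ satisfies $S\le s_0$ with probability at least $1/2$.

While $|H-wt|\le\epsilon t$, the drift of $H$ and the rate of its quadratic variation are both at most $Ct$, where $C$ depends only on $\eta,w,g_+,T_+$. Put $h=\epsilon/(2C)$. During $[S,S+h]$ the drift can move $H$ by at most $\epsilon t/2$. By the strong Markov property and Doob's inequality, the conditional probability of leaving the window in that period is at most $4Cht/(\epsilon t)^2$, which is below $1/2$ for large $t$.

Now cover $[0,s_0]$ by at most $s_0/h+1$ consecutive intervals of length $h$. One of them, $[s-h,s]$, contains $S$ with probability at least $1/[2(s_0/h+1)]$. Its endpoint satisfies $s\le s_0+h\le\epsilon t$, and (14) follows.

We can now prove the lower bound. Fix $x,w>0$, put $\eta=(1+w)/x$, and take $\epsilon$ small. Let $s$ be given by (14) with $b=\eta$. Define a process $\widetilde P$ that starts from $\pi_\eta$, runs with parameter $\eta$ until time $t-s$, and then runs with parameter $-\eta$. By stationarity, its state at the switching time has law $\pi_\eta$. Put

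$$
K=t-2s+H_0-2H_{t-s}+H_t .
$$

Applying (5) and (10) on the two time intervals gives

$$
\eta Q_d=K+\widetilde M,\qquad \frac{d\widetilde P}{d\mu}=\frac1{Z(\eta)}\exp\Big[-\eta H_0+\frac\eta2K-\frac{\eta^2}{4}Q_d\Big]. \tag{15}
$$

Here $\widetilde M$ is the martingale $M$ with the sign of its increments reversed after the switch, so $[\widetilde M]=2Q_d$.

Let $A$ be the event

$$
H_0\le\epsilon t,\quad H_{t-s}\le\epsilon t,\quad |H_t-wt|\le\epsilon t,\quad |\widetilde M|\le\epsilon(Q_d+t).
$$

The third condition has probability at least $c/t$ by (14). The other three fail with exponentially small probability by (4) and (7). Hence $\widetilde P(A)\ge c/(2t)$ for large $t$.

On $A$ we have $K/t=1+w+O(\epsilon)$, $Q_d/t=x+O(\epsilon)$ and $\Delta/t=w+O(\epsilon)$. Equation (15) and the invariance of $\mu$ then yield

$$
\mu(RA)=\mu(A)\ge\exp\Big\{-t\Big[\frac{(1+w)^2}{4x}+O(\epsilon)\Big]\Big\}.
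$$

By (11), $t^{-1}\ln(dP/d\mu)$ equals $(1-w)/2-x/4$ on $A$ and $-\beta w+(1+w)/2-x/4$ on $RA$, up to $O(\epsilon)$. Consequently,

$$
P(A)\ge e^{-t[I(x,w)+O(\epsilon)]},\qquad P(RA)\ge e^{-t[I(x,-w)+O(\epsilon)]}.
$$

Letting $\epsilon\to0$ gives the lower bound near every point with $x>0$ and $\delta\ne0$. The points with $\delta=0$ follow from the continuity of $I$. This completes the proof of (6).

The LDF of the dissipated power follows by the contraction principle [11], that is, by minimizing (6) over $\delta$. For $\delta\ge0$, the function $I$ increases with $\delta$. For $\delta=-u\le0$, the convex function $\beta u+(x-1-u)^2/(4x)$ is smallest at

$$
u_d(x)=\big[(1-2\beta)x-1\big]_+ . \tag{16}
$$

Thus, for $x>0$,

$$
I_d(x)=\begin{cases}\dfrac{(x-1)^2}{4x},&(1-2\beta)x\le1,\\[2mm]\beta\big[(1-\beta)x-1\big],&(1-2\beta)x>1.\end{cases} \tag{17}
$$

The second branch exists exactly when $\beta<1/2$. With units restored, $x=Q_d/(gT_bt)$, and $-gI_d$ is the free-particle function of Ref. [1] with $g$ in place of the friction coefficient.

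The value $1/2$ has a simple interpretation. Suppose that the noise cancels a fraction $1-\eta$ of the friction while the initial energy decays. Each unit of dissipated energy then takes $\eta$ units from the initial state, and its cost in log-probability is

$$
\beta\eta+\frac{(1-\eta)^2}{4}. \tag{18}
$$

The intuitive estimate in Ref. [1] compared deterministic decay ($\eta=1$) with supply by the bath alone ($\eta=0$), and gave $1/4$. The best strategy combines the two, with $\eta=1-2\beta$, and it beats the bath alone as soon as $\beta<1/2$. Breathers do not change this balance. The upper bound shows that slow trajectories are never cheaper, and the time reverse of (14) shows that fast ones are always available.

We turn next to the injected power $y=x+\delta$. Equation (6) can be rewritten as

$$
I=\beta(x-y)+\frac{(y-1)^2}{4x}\quad(\delta\le0),\qquad I=\frac{(y-1)^2+4\delta}{4x}\quad(\delta\ge0).
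$$

At fixed $y$, a positive $\delta$ is never optimal. The first expression is smallest at $x=\max\{y,\,|y-1|/(2\sqrt\beta)\}$. Therefore

$$
I_i(y)=\begin{cases}\dfrac{(y-1)^2}{4y},&|y-1|\le2\sqrt\beta\,y,\\[2mm]\sqrt\beta\,|y-1|-\beta y,&\text{otherwise.}\end{cases} \tag{19}
$$

The lower linear branch, $y<1/(1+2\sqrt\beta)$, is always present. The upper one, $y>1/(1-2\sqrt\beta)$, exists exactly when $\beta<1/4$. The free-particle result of Ref. [1] again holds for every system.

We can also determine the correlation between the initial energy and the power, which was studied numerically in Ref. [1]. Fix $x>1$. Since $I_d$ is continuous and strictly increasing on $[1,\infty)$, we have $P(Q_d\ge xt)=e^{-tI_d(x)+o(t)}$. On the corresponding closed set, the function in (13) has the unique minimizer $(x,-u_d(x),0)$. Hence, conditionally on $Q_d\ge xt$,

$$
H_0/t\to u_d(x),\qquad H_t/t\to0 \tag{20}
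$$

in probability. The same argument applies conditionally on $Q_i\ge yt$ with $y>1$, or on $Q_i\le yt$ with $y<1$. The limit of $H_0/t$ is then $[\,|y-1|/(2\sqrt\beta)-y\,]_+$. The conditioned initial energy thus grows linearly in $t$ exactly on the branches with memory.

Assumption (3) also tells us how large the system may be. If the free energy is extensive, $|\ln Z(b)|\le C(b)\,n$, then (6) holds whenever

$$
gt\gg n . \tag{21}
$$

If all momenta have friction $\gamma$, this means $\gamma t\gg1$, uniformly in $n$. For a chain damped at one end it means $\gamma t\gg n$, which is much shorter than the time of order $n^2$ required by heat diffusion.

Condition (21) cannot be weakened to $gt\sim n$. For $n$ free particles on a circle with $\gamma t=gt/n$ fixed, the law of large numbers gives

$$
\frac{Q_d}{gt}\to1+\Big(\frac1\beta-1\Big)\frac{1-e^{-2\gamma t}}{2\gamma t}
$$

as $n\to\infty$. For $\beta\ne1$ this differs from the zero of (17).

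We finally return to the general conditions (2), which allow position-dependent friction and several bath temperatures. The existence of a steady state is not assumed. Now $\beta$ stands for $1/T_s$. Define the free-particle slopes

$$
\kappa_d(T)=\begin{cases}\beta(1-\beta T),&\beta T<\frac12,\\ 1/(4T),&\beta T\ge\frac12,\end{cases}\qquad
\kappa_i(T)=\begin{cases}\sqrt{\beta/T}-\beta,&\beta T<\frac14,\\ 1/(4T),&\beta T\ge\frac14.\end{cases}
$$

Our second result is the following.

*Under (2) and (3), for $j=d,i$ and every fixed $x>0$,*

$$
\kappa_j(T_+)\,x-\frac{g_+}{2}-o(1)\;\le\;-\frac1t\ln P(Q_j\ge xt)\;\le\;\kappa_j(T_-)\,x+o(1). \tag{22}
$$

For the left inequality we use an exponential energy estimate of the kind in Ref. [12]. By (5), $Q_i\le T_+g_+t+M$ when $\eta=1$. The exponential supermartingale of $\theta M$ gives, for $0<\theta\le1/(2T_+)$,

$$
E_z^1\exp\big[\theta Q_i-\theta^2T_+Q_d\big]\le e^{g_+t/2}.
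$$

Since $Q_d\le Q_i+H_0$, the exponent is bounded below by each of

$$
\theta(1-\theta T_+)Q_d-\theta H_0,\qquad \theta(1-\theta T_+)Q_i-\theta^2T_+H_0 .
$$

Move the factor containing $H_0$ to the right side and average over $\pi_\beta$. By (3), this costs only $e^{o(t)}$ provided $\theta<\beta$ in the first case and $\theta^2T_+<\beta$ in the second. The suprema of $\theta(1-\theta T_+)$ over these ranges are $\kappa_d(T_+)$ and $\kappa_i(T_+)$. Chebyshev's inequality finishes this half.

For the right inequality, fix $0<\eta<1$ and $X>0$, and take $s$ from (14) with $b=1$ and $w=\eta X$. Let $B$ be the set of paths on $[0,s]$ with

$$
|H_0-\eta Xt|\le\epsilon t,\qquad H_s\le\epsilon t .
$$

The density of $\pi_1$ is at most one. Equation (8) on $[0,s]$, together with (4) and (14), therefore gives

$$
\int dz\,P_z^\eta(B)\ge\int\pi_1(dz)\,P_z^{-\eta}(RB)\ge\frac{c}{2t}.
$$

Discard the paths on which $|M|$ or $|N|$ exceeds $\epsilon(Q_d+t)$ at time $s$. The initial points of $B$ fill a volume at most $e^{o(t)}$, so by (7) the discarded mass is exponentially small.

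On the remaining paths, (5) shows that the energy dissipated by time $s$ is $[X+O(\epsilon)]t$. By (9) and the initial Gibbs weight, their physical probability is at least

$$
\exp\Big\{-t\Big[X\Big(\beta\eta+\frac{(1-\eta)^2}{4T_-}\Big)+O(\epsilon)\Big]\Big\}.
$$

This makes the cost (18) rigorous. Whatever happens after time $s$, at time $t$ these paths have

$$
Q_d/t\ge X-O(\epsilon),\qquad Q_i/t\ge(Q_d-H_0)/t\ge(1-\eta)X-O(\epsilon).
$$

Choose $X$ just above $x$ for $Q_d$, and just above $x/(1-\eta)$ for $Q_i$. The infima over $\eta\in(0,1)$ are

$$
\inf_\eta\Big[\beta\eta+\frac{(1-\eta)^2}{4T_-}\Big]=\kappa_d(T_-),\qquad
\inf_\eta\Big[\frac{\beta\eta}{1-\eta}+\frac{1-\eta}{4T_-}\Big]=\kappa_i(T_-),
$$

which proves (22).

For a single bath temperature, the two slopes in (22) coincide. The thresholds $T_s=2T_b$ and $T_s=4T_b$ for the tail slopes therefore hold for every friction field satisfying (2).

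For several temperatures, every start with $T_s\le2T_+$ gives a slope of at least $1/(4T_+)$ for $Q_d$. On the other hand, $\kappa_d(T_-)<1/(4T_+)$ as soon as

$$
T_s>2T_+\Big(1+\sqrt{1-T_-/T_+}\Big). \tag{23}
$$

The right side of (23) is always below $4T_+$. Hence every network satisfying (2) and (3) has everlasting memory when $T_s\ge4T_+$. The injected power also has memory for large $T_s$, because $\kappa_i(T_-)\to0$.

The slope in a NEQ process can sometimes be found exactly. Suppose that $p_1$ is coupled only to the hottest bath, with constant friction $\gamma$, and that $|\partial U/\partial q_1|\le f$. This is the case at the hot end of a rotor chain of any length. Then $p_1$ stays within $f/\gamma$ of a free Brownian velocity with the same initial value and noise, so

$$
\sqrt{Q_d}\ge\sqrt{Q_d^{\rm free}}-f\sqrt{t/\gamma}.
$$

Applying (22) to the free particle improves the upper bound for $j=d$ to $\kappa_d(T_+)(\sqrt x+f/\sqrt\gamma)^2+o(1)$. The slope as $x\to\infty$ is exactly $\kappa_d(T_+)$, and its threshold is $T_s=2T_+$.

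In summary, the LDFs and memory thresholds found by Lee, Kwon and Park for a free particle hold for all confined Hamiltonian systems obeying (3) that equilibrate through a Langevin bath of constant total friction. They do not depend on the interactions, on the place of contact, or on whether the system actually relaxes. Friction contracts phase-space volume exponentially in time, while the volume below an energy of order $t$ is subexponential. Some highly excited states must therefore decay quickly, and they carry the memory. For position-dependent friction and for NEQ networks, we have established the memory through the tails. The full LDFs in those cases, and the exact threshold in a general NEQ network, remain open.

---

[1] J. S. Lee, C. Kwon and H. Park, Phys. Rev. E **87**, 020104(R) (2013); arXiv:1209.5815.

[2] M. Hairer and J. C. Mattingly, Commun. Pure Appl. Math. **62**, 999 (2009).

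[3] N. Cuneo, J.-P. Eckmann and C. E. Wayne, Nonlinearity **30**, R81 (2017).

[4] J. Farago, J. Stat. Phys. **107**, 781 (2002); Physica A **331**, 69 (2004).

[5] G. B. Carollo, M. Semeraro, G. Gonnella and M. Zamparo, J. Phys. A **56**, 435003 (2023); arXiv:2412.07707.

[6] M. Zamparo and M. Semeraro, J. Math. Phys. **64**, 023302 (2023).

[7] V. Jakšić, C.-A. Pillet and A. Shirikyan, J. Stat. Phys. **166**, 926 (2017).

[8] L. Wu, Stoch. Process. Appl. **91**, 205 (2001); G. Ferré and G. Stoltz, Electron. J. Probab. **25**, 121 (2020).

[9] M. L. Rosinberg, G. Tarjus and T. Munakata, EPL **113**, 10007 (2016); arXiv:1510.08617.

[10] C. Maes, K. Netočný and M. Verschuere, J. Stat. Phys. **111**, 1219 (2003).

[11] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 4.2.1.

[12] L. Rey-Bellet and L. E. Thomas, Commun. Math. Phys. **225**, 305 (2002).
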